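\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}

\begin{document}

\title{Magnetic monopoles and the global structure of the Standard Model\\ in asymptotically free grand unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colour-neutral monopoles of an ultraviolet completion of the Standard Model carry multiples of one magnetic charge, which is $3g_D$ or $6g_D$ for the four usual global forms of the gauge group. We prove this selection rule, with no assumption on the global form or the embedding, for every asymptotically free theory with a simple gauge group and three chiral families. In these theories it takes a stronger form. The minimal monopole has charge $g_D$ or $2g_D$ and always carries colour flux, so the $Z_2$ and trivial quotients never occur. The proof is a classification of the embeddings at arbitrary rank: they either have $\SU(5)$ branching rules or are of the type recently found in $\SU(12)$. We also show that the rule fails for product groups, where any multiple of $3g_D$ can be the smallest colour-neutral charge.
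\end{abstract}

\maketitle

\section{Introduction}

Collider measurements have fixed the gauge algebra of the Standard Model (SM), but the magnetic charges that the theory admits depend on the gauge group. The usual candidates are
\begin{align}
G_p=\frac{\SU(3)_c\times\SU(2)_L\times\mathrm{U}(1)_Y}{Z_p},\qquad p=1,2,3,6,
\label{eq:Gp}
\end{align}
with minimal magnetic charge $6/p$ in units of the Dirac charge $g_D$~\cite{Hucks,Tong,ADHK}. Starting from these groups and their first six flux sectors, Ha~\cite{Ha} found that the monopoles which are colour-neutral after electroweak symmetry breaking (EWSB) have charges $3g_D$ and $6g_D$. The flux sectors have been studied further in~\cite{Craig}, and there are now systematic methods for computing the global structure of a given ultraviolet (UV) embedding~\cite{Go}. These analyses take the quotient or the embedding as input. To learn what a monopole would say about unification, one must also know which embeddings can reproduce the observed fermions.

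The family counting of Georgi~\cite{Georgi} assumes the simplest embedding. Fonseca~\cite{Fonseca} dropped this assumption in a computer scan over groups and representations of bounded size. Every solution he found for a simple group has $\SU(5)$ branching rules, and hence $p=6$. Agrawal, Nee and Reig~\cite{ANR} have since found an exception. Their $\SU(12)$ theory has colour at embedding index three, exactly three chiral families, and a minimal smooth monopole of charge $2g_D$, and it has relatives in larger unitary groups. It is then natural to ask whether other embeddings give a minimal charge $3g_D$, $6g_D$ or higher.

We prove that they do not. For a simple, asymptotically free group with three chiral families, the minimal charge is $g_D$ or $2g_D$, and we list all embeddings that can occur. The existence of the second case is due to~\cite{ANR}. Our contribution is the completeness of the list, which to our knowledge has not been shown before. It makes the selection rule of~\cite{Ha} a consequence of chirality and removes two of the four groups in eq.~(\ref{eq:Gp}).

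Section~II reduces the monopole spectrum to one integer and states our assumptions. Section~III derives a trace identity from chirality and solves it for the non-unitary groups. Sections~IV and~V treat $\SU(n)$ and complete the proof. Section~VI shows that the group must be simple for the rule to hold, and Section~VII collects the consequences for searches.

\section{Magnetic charge quantum before and after EWSB}

We begin with standard topology~\cite{Preskill,Tong,ADHK,Go}, in a form that does not presuppose eq.~(\ref{eq:Gp}). Let $G$ be a compact semisimple UV group. Let $H$ be the identity component of the subgroup unbroken above the electroweak scale, and suppose that it has the SM Lie algebra. Passing to the universal cover does not change the vacuum manifold, so we take $G$ simply connected.

The group $H$ is a quotient of $\widehat H=\SU(3)_c\times\SU(2)_L\times\mathbb{R}_Y$ by a central subgroup that acts trivially on quarks and leptons. Invariance of $e^c$ makes the hypercharge angle a multiple of $2\pi$, and invariance of the lepton doublet and of $d^c$ then fixes the two centre elements. The subgroup therefore consists of powers of
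\begin{align}
\xi=e^{2\pi i(Q+\lambda/3)},\qquad Q=T_3+Y,
\end{align}
where $\lambda=\mathrm{diag}(1,1,-2)$ is a colour generator. Since $H$ is compact, $\xi$ has a finite order $N$ in $G$, and
\begin{align}
H=\widehat H/\langle\xi^N\rangle,\qquad \pi_2(G/H)=\pi_1(H)=\langle\xi^N\rangle .
\end{align}
If $N$ divides $6$ then $H=G_{6/N}$. Other values of $N$ correspond to a non-zero compositeness degree in the language of~\cite{ADHK}.

Smooth monopoles are thus labelled by $\xi^m$ with $m\in N\mathbb{Z}$. EWSB preserves this label, because $\xi$ is built from unbroken generators. The magnetic field then points along $mQ+\beta$, where $\beta$ is a colour generator with $e^{2\pi i\beta}=e^{2\pi im/3}$. The magnetic charge is $mg_D$, and $\beta$ can vanish exactly when $3$ divides $m$. The minimal charge and the minimal colour-neutral charge are therefore
\begin{align}
g_{\rm min}=Ng_D,\qquad g_0=\mathrm{lcm}(3,N)\,g_D .
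\label{eq:g0}
\end{align}
The colour-neutral sectors are the multiples of $g_0$. The rule of~\cite{Ha}, that $g_0$ is $3g_D$ or $6g_D$, holds if and only if $N$ divides $6$.

We shall determine $N$ under three assumptions.
\begin{enumerate}
\item[(i)] $G$ is simple.
\item[(ii)] The representation $R$ of the left-handed fermions has no cubic gauge anomaly. Under $H$ it consists of three SM families and a self-conjugate remainder, which is otherwise arbitrary.
\item[(iii)] The gauge coupling is asymptotically free at one loop.
\end{enumerate}
We use (iii) only for $\SU(n)$, through the inequality $I_R<11n$. Here $I$ is the Dynkin index, normalised to $1$ for the fundamental representation. Scalars and supersymmetry only tighten this inequality.

\section{Chirality and the quintic trace}

Let $X$ be an element of the SM Cartan subalgebra. Its colour part has eigenvalues $a_1,a_2,a_3$ on a triplet, with $\sum_i a_i=0$, and its electroweak part is $2tT_3+\theta Y$. We write $s_l=\sum_ia_i^l$. The weights of $\rep5=(\rep3,\rep1)_{-1/3}+(\rep1,\rep2)_{1/2}$ are
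\begin{align}
x_i=a_i-\frac\theta3\quad(i=1,2,3),\qquad x_{4,5}=\frac\theta2\pm t .
\end{align}
The character of a family $\brep5+\rep{10}$ minus that of its conjugate is $\Delta=\prod_{i=1}^5(1-e^{x_i})$, as one sees by expanding the product. Assumption (ii) therefore gives
\begin{align}
\Tr_Re^{X}-\Tr_Re^{-X}=3\Delta .
\label{eq:chi}
\end{align}
At fifth order in $X$ this becomes
\begin{align}
\Tr_RX^5&=-180\,c_5,\label{eq:quintic}\\
c_5=\prod_{i=1}^5x_i&=\Big(\frac{s_3}{3}+\frac{\theta s_2}{6}-\frac{\theta^3}{27}\Big)\Big(\frac{\theta^2}{4}-t^2\Big).\nonumber
\end{align}
So $G$ has rank at least four and a non-zero invariant of degree five, which requires a primitive invariant of degree three or five. This leaves $\SU(n)$ with $n\ge5$, $\mathrm{Spin}(10)$ and $E_6$. For the last two groups the quintic invariant is unique up to normalisation, so we need no information about $R$.

For $\mathrm{Spin}(10)$ the invariant is the Pfaffian. By eq.~(\ref{eq:quintic}) and unique factorisation, the weights of the vector representation are $\pm\kappa_ix_i$ with $\kappa_i\neq0$. The six states with $T_3=0$ form a self-conjugate colour representation without zero weights, which must be $\rep3+\brep3$. The other four have $T_3\ne0$, and two of them have each sign of $Y$, so they form two doublets. Hence $|\kappa_i|=1$. The spinor then branches as $\rep1+\brep5+\rep{10}$ or its conjugate. This representation is faithful and $\xi$ acts trivially on it, so $N=1$.

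For $E_6$ we use the subalgebra $A_2^3$, under which~\cite{Slansky}
\begin{align}
\rep{27}=(\rep3,\brep3,\rep1)+(\rep1,\rep3,\brep3)+(\brep3,\rep1,\rep3).
\end{align}
With $X=(X_1,X_2,X_3)$, $P_i=\Tr X_i^2$ and $C_i=\Tr X_i^3$, the invariant is
\begin{align}
\Tr_{\rep{27}}X^5=10\sum_{i\ {\rm mod}\ 3}\big(C_iP_{i+1}-P_iC_{i+1}\big).
\label{eq:e6}
\end{align}
It must be a non-zero multiple of $c_5$, and it vanishes whenever two of the $X_i$ coincide.

Colour and weak isospin commute with $Y$. They therefore lie in a subalgebra obtained by deleting one node of the Dynkin diagram, namely $D_5$, $A_5$, $A_4+A_1$ or $A_2+A_2+A_1$. The colour embeddings $\rep{10}\to\rep8+\rep1+\rep1$ in $D_5$ and $\rep6\to\rep6$ in $A_5$ commute with no $\SU(2)$ there. Every other colour embedding lies in an $A_2$ or $A_2+A_2$ generated by simple roots. Up to conjugation, colour thus acts in $A_2^3$ as $(a,0,0)$, $(a,-a,0)$ or $(a,a,0)$.

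In the second case eq.~(\ref{eq:e6}) equals $20s_2s_3$ at $t=\theta=0$, where $c_5$ vanishes. In the third case the centraliser of colour is the last $A_2$, because the remaining generators $(\rep3,\rep3,\rep3)+(\brep3,\brep3,\brep3)$ contain no colour singlet. Then $X_1=X_2$ and eq.~(\ref{eq:e6}) vanishes identically. Both cases are excluded.

In the first case $X_1=a$, while $X_2$ and $X_3$ depend only on $t$ and $\theta$. Setting $a=X_j$ for $j=2,3$ makes eq.~(\ref{eq:e6}) vanish, so $\det(X_j-\theta/3)=0$. The eigenvalues of $X_j$ are then $\theta/3$ and $-\theta/6\pm b_j$, where $b_j$ is either $t$ or a multiple of $\theta$. The coefficient of $s_3$ in eq.~(\ref{eq:e6}) is $20(b_2^2-b_3^2)$, and this must be a non-zero multiple of $\theta^2/4-t^2$. It follows that $\{b_2^2,b_3^2\}=\{t^2,\theta^2/4\}$. This is the standard branching of the faithful $\rep{27}$, and again $N=1$.

\section{Unitary groups and asymptotic freedom}

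Let $V$ be the fundamental representation of $\SU(n)$, and put $p_l=\Tr_VX^l$. We first need an integrality property of the higher indices, whose general theory is given in~\cite{Okubo}. For every representation $r$, with anomaly coefficient $\mathcal A_r$,
\begin{align}
\Tr_rX^5=(\mathcal A_r-12u_r)\,p_5+10v_r\,p_2p_3
\label{eq:uv}
\end{align}
with integers $u_r$ and $v_r$. To prove this, expand
\begin{align}
\sum_jz^j\Tr_{\Lambda^jV}e^X=(1+z)^n\exp\sum_{l\ge2}\frac{f_l\,p_l}{l!},
\end{align}
where $f_l=(z\partial_z)^l\ln(1+z)$. Since $f_5=f_3-12f_2f_3$, eq.~(\ref{eq:uv}) holds for $\Lambda^jV$, with $u_r=v_r$ equal to the coefficient of $z^j$ in $z^2(1-z)(1+z)^{n-5}$. The form of eq.~(\ref{eq:uv}) is preserved by sums and differences. It is also preserved by tensor products, where the cross term is $10(I_r\mathcal A_{r'}+I_{r'}\mathcal A_r)p_2p_3$. The $\Lambda^jV$ generate the representation ring, so the claim follows. Directly, $(u_r,v_r)$ is $(1,1)$ for $\Lambda^2V$ and $(-1,1)$ for $S^2V$.

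Writing $u=u_R$ and $v=v_R$, and using $\mathcal A_R=0$, we obtain from eq.~(\ref{eq:quintic})
\begin{align}
\frac u5\,p_5-\frac v6\,p_2p_3=3c_5 .
\label{eq:master}
\end{align}
At $\theta=0$ the traces are
\begin{align}
\begin{aligned}
p_2&=k_3s_2+2k_2t^2,\qquad p_3=A_3s_3,\\
p_5&=\tfrac56A_5s_2s_3+20Js_3t^2 .
\end{aligned}
\end{align}
Here $k_3$ and $k_2$ are the colour and weak embedding indices. From now on $A_3$ and $A_5$ denote the cubic and quintic colour indices of $V$, normalised to $1$ for a triplet. The integer $J$ is the sum, over the SM multiplets in $V$, of the cubic colour index times the weak Dynkin index. The coefficients of $s_2s_3$ and $s_3t^2$ in eq.~(\ref{eq:master}) give
\begin{align}
uA_5=vk_3A_3,\qquad vk_2A_3-12uJ=3 .
\label{eq:dio}
\end{align}
By the second equation, $v$, $k_2$ and $A_3$ are odd. By the first, $A_3/\gcd(A_3,A_5)$ divides $u$, and hence
\begin{align}
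\frac{A_3}{\gcd(A_3,A_5)}\ \text{ divides }\ 3 .
\label{eq:div}
\end{align}

Consider first $k_3=1$. After conjugating $V$ if necessary, $V=(\rep3,\rep1)_y+U$ with $U$ colourless, and eq.~(\ref{eq:dio}) gives $u=v$. Since $p_1=0$, the left side of eq.~(\ref{eq:master}) is $u$ times the fifth elementary symmetric polynomial in the weights of $V$. Let $E_l$ and $w_l$ be the elementary symmetric polynomials in the weights of the triplet and of $U$. With $\eta=y+1/3$ we have
\begin{align}
\begin{aligned}
&u\,(E_3w_2+E_2w_3+E_1w_4+w_5)\\
&\quad=3x_4x_5\,(E_3-\eta\theta E_2+\eta^2\theta^2E_1-\eta^3\theta^3).
\end{aligned}
\end{align}
Now $E_1=3y\theta$, and $E_2$, $E_3$, $t$, $\theta$ are algebraically independent. Therefore
\begin{align}
uw_2=3x_4x_5,\qquad uw_3=-3\eta\theta\,x_4x_5 .
\label{eq:w}
\end{align}
At $t=\theta/2$ we have $x_5=0$, and the weights of $U$ are $\theta$ times their electric charges $Q_j$. The conditions $w_2=w_3=0$ read $\sum Q_j^2=(\sum Q_j)^2$ and $\sum Q_j^3=(\sum Q_j)^3$. Thus $|\sum Q_j^3|=(\sum Q_j^2)^{3/2}$, which for real numbers means that at most one $Q_j$ is non-zero. Since $\SU(2)_L$ acts non-trivially on $U$, it follows that $U$ is one doublet plus neutral singlets. Then $w_3$ vanishes identically, so $\eta=0$, and tracelessness gives the doublet $Y=1/2$. Hence $V$ is $\rep5$ plus neutral singlets, whatever the representation $R$.

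For the rest of the proof we take $k_3>1$. The colour representations of dimension at most $17$ have the following values of $(k_3,A_3,A_5)$:
\begin{align}
\begin{aligned}
\rep3&:(1,1,1),&\rep6&:(5,7,31),\\
\rep8&:(6,0,0),&\rep{10}&:(15,27,243),\\
\rep{15'}&:(35,77,1133).
\end{aligned}
\end{align}
There is also the $\rep{15}$, for which we need only $A_3=14$. For $n\le17$ and odd $A_3$, the coloured part of $V$ either consists of three or five (anti)triplets, or appears in Table~\ref{tab}. The only possibility with $n\le8$ is a single sextet, which violates eq.~(\ref{eq:div}). So $n\ge9$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcl}
Coloured part of $V$ & $k_3$ & $(A_3,A_5)$\\ \hline
$\rep6$;\ \ $\rep6+\rep8$ & $5$; $11$ & $(7,31)$\\
$\rep6+2\tau$ & $7$ & $(9,33)^*$, $(7,31)$, $(5,29)$\\
$\rep6+\rep6+\tau$ & $11$ & $(15,63)$, $(13,61)$\\
$\rep6+\brep6+\rep3$ & $11$ & $(1,1)^*$\\
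$\rep8+\rep3$ & $7$ & $(1,1)^*$\\
$\rep8+3\tau$ & $9$ & $(3,3)^*$, $(1,1)^*$\\
$\rep{10}$ & $15$ & $(27,243)^*$\\
$\rep{10}+2\tau$ & $17$ & $(29,245)$, $(27,243)^*$, $(25,241)$\\
$\rep{15'}$ & $35$ & $(77,1133)$
\end{tabular}
\end{ruledtabular}
\caption{Colour contents of dimension at most $17$ with odd $A_3$ that are not made of triplets alone, up to conjugation. Each $\tau$ is independently $\rep3$ or $\brep3$. Only the starred entries satisfy eq.~(\ref{eq:div}).}
\label{tab}
\end{table}

We now use asymptotic freedom. Remove from $R$ all self-conjugate representations and conjugate pairs, which do not enter eq.~(\ref{eq:chi}). For $n\ge9$, every complex irreducible representation with $I<11n$ is, up to conjugation, one of the following~\cite{EKK,Atlas}, listed with $(I,\mathcal A)$:
\begin{align}
\begin{aligned}
&V:(1,1),\qquad \Lambda^2V:(n-2,\,n-4),\\
&S^2V:(n+2,\,n+4),\\
&\Lambda^3V:\tfrac12(n-3)\times(n-2,\,n-6),\\
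&\Lambda^4V:\tfrac16(n-3)(n-4)\times(n-2,\,n-8),\\
&S^3V:\tfrac12(n+3)\times(n+2,\,n+6),\\
&\text{mixed rank three}:(n^2-3,\,n^2-9),\\
&\rep{315}\text{ of }\SU(9):(98,8).
\end{aligned}
\end{align}
All of these except $S^3V$ have $|\mathcal A|/I\le(n+4)/(n+2)$. The anomaly of a constituent $r$ must be cancelled by constituents of other types. Taking first $r=S^3V$, and then the others once $S^3V$ is excluded, we need
\begin{align}
I_r+\frac{n+2}{n+4}\,|\mathcal A_r|<11n .
\end{align}
This excludes the last three entries. It allows $\Lambda^3V$ only for $n\le17$, and $\Lambda^4V$ only for $n\le11$. Let $\nu_j$ and $\nu_S$ be the multiplicities of $\Lambda^jV$ and $S^2V$ in $R$, with conjugates counted negatively. Then $v-u=2\nu_S$.

Suppose that $\nu_3$ or $\nu_4$ is non-zero, so that $n\le17$. We shall reach a contradiction in every case. Anomaly cancellation lets us write the total index as $\sum_r(I_r\pm\mathcal A_r)$, and we choose the sign that gives each symmetric tensor the weight $2n+6$. Antisymmetric tensors contribute non-negatively, and those of rank three or four contribute at least $2(n-3)$. Hence
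\begin{align}
|\nu_S|\le\frac{9n+6}{2n+6}<4 .
\label{eq:nuS}
\end{align}

Take first the starred entries of Table~\ref{tab}. Those with $A_3=27$ contain no repeated colour representation. Their coloured states are then weak singlets, so $J=0$ and eq.~(\ref{eq:dio}) fails. For the others, eq.~(\ref{eq:dio}) gives $2\nu_S=v(1-k_3A_3/A_5)$ with $v\neq0$. This implies $|\nu_S|\ge5$ for $\rep6+\rep3+\rep3$ and $\rep6+\brep6+\rep3$, and $|\nu_S|\ge4$ for $\rep8+3\tau$, contrary to eq.~(\ref{eq:nuS}).

The remaining entry is $\rep8+\rep3$. It needs $n\ge13$ to accommodate $\SU(2)_L$, so $\nu_4=0$. The tensor $\Lambda^3V$ contains a $\rep{15'}$ inside $\Lambda^2\rep8\otimes\rep3$ but does not contain its conjugate, and tensors of lower rank contain neither. Thus $R$ has an unpaired $\rep{15'}$ or $\brep{15'}$, contrary to (ii).

Finally, let $V$ contain $q$ triplets and $q'<q$ antitriplets, with $q+q'=3$ or $5$. Tensors of rank at most two contain no $\rep{10}$, $\rep{15}$ or their conjugates. If $\nu_4=0$, the net numbers of $\rep{10}$ and $\rep{15}$ in $R$ are
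\begin{align}
\nu_3\bigg[\binom q3-\binom{q'}3\bigg],\qquad \frac{\nu_3}2\,qq'(q-q'),
\end{align}
and these cannot both vanish. If $\nu_4\ne0$, then $n\le11$ and $q+q'=3$. For $(q,q')=(3,0)$, $\Lambda^4V$ contains a $\rep{15}$ inside $\Lambda^2\rep3\otimes\rep3\otimes\rep3$. For $(q,q')=(2,1)$, it contains a $\rep{10}$ inside $\rep3\otimes\rep3\otimes\Lambda^2\brep3$. In each case that representation is absent from the lower tensors, and its conjugate first appears at rank five. This again contradicts (ii).

We conclude that for $k_3>1$ the chiral fermions lie only in $V$, $\Lambda^2V$, $S^2V$ and their conjugates.

\section{Two-index embeddings and the selection rule}

For these fermions we can solve eq.~(\ref{eq:chi}) at any $n$. Define
\begin{align}
D=\Tr_V(e^X-e^{-X}),\qquad \Sigma=\Tr_V(e^X+e^{-X}).
\end{align}
We have $v=\nu_2+\nu_S$ and $u=\nu_2-\nu_S$, and anomaly cancellation gives $\nu_1=4u-nv$. The left side of eq.~(\ref{eq:chi}) is $\nu_1D+\frac v2D\Sigma-\frac u2D(2X)$. Since $v$ is odd, we may set $\mu=u/v$ and $\widetilde\Sigma=\Sigma-2n+8\mu$, which gives
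\begin{align}
D(X)\,\widetilde\Sigma(X)=\mu D(2X)+\frac6v\,\Delta(X).
\label{eq:func}
\end{align}

Restrict this equation to $t=\theta/2$, the Cartan subalgebra that is unbroken after EWSB. There $\Delta=0$, while $D\ne0$ because $A_3\ne0$. Regard $D$ as a Laurent polynomial $D(z)$ on the corresponding three-dimensional torus. By eq.~(\ref{eq:dio}) $\mu\neq0$, so $D(z)$ divides $D(z^2)$, and hence $D(z^M)$ for every $M=2^j$.

This forces $D$ to factorise. The fact is standard in the theory of algebraic tori~\cite{BG}, and the proof is short. Let $f$ be an irreducible factor of $D$. For every triple $\zeta$ of $M$th roots of unity, $f(\zeta z)$ divides $D(z^M)$. If the exponents of $f$ were not collinear, the number of non-proportional factors obtained in this way would grow at least as $M^2$. But the degree of $D(z^M)$ grows only as $M$.

Therefore, up to a monomial, $D=\prod_\gamma g_\gamma(e^\gamma)$. Here the $\gamma$ are pairwise non-parallel primitive weights, and the $g_\gamma$ are non-constant polynomials with $g_\gamma(0)\ne0$. Factors with different $\gamma$ are coprime, so, again up to a monomial,
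\begin{align}
\widetilde\Sigma=\mu\prod_\gamma h_\gamma(e^\gamma),\qquad h_\gamma(z)=\frac{g_\gamma(z^2)}{g_\gamma(z)} .
\label{eq:h}
\end{align}
Each $h_\gamma$ is a non-constant polynomial whose first and last coefficients are $1$.

The convex hull of the exponents of $\widetilde\Sigma$ is three-dimensional and centrally symmetric, so the origin lies in its interior. By eq.~(\ref{eq:h}) it is a sum of segments parallel to the $\gamma$, so there are at least three $\gamma$. A linear functional that vanishes on one $\gamma$ and on no other is maximised on an edge of the hull. The coefficients of $\widetilde\Sigma$ along this edge are those of $\mu h_\gamma$. They are also multiplicities of non-zero weights of $V+\overline V$, so they are non-negative. Hence $\mu>0$ and $h_\gamma(1)\ge2$, with equality only when $h_\gamma$ has two terms.

On the other hand, $\widetilde\Sigma=8\mu$ at $X=0$. There are thus exactly three factors, each with two terms. The non-zero weights of $V+\overline V$ under colour and electric charge are the eight vertices of a parallelepiped, each with multiplicity $\mu$.

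Since $A_3\ne0$, $V$ contains a complex colour representation. Together with its conjugate this has at least twelve distinct non-zero weights, unless it is a triplet. Six of the vertices are therefore $\pm(a_i+y\theta)$ for a single charge $y$, and $\mu=k_3$. By Weyl invariance the other two are colourless. A parallelepiped centred at the origin has four vertices, no two of them opposite, which sum to zero. This fixes the last two weights to be $\pm3y\theta$.

All triplets have the same electric charge, so they are weak singlets. Thus $J=0$ and $vk_2A_3=3$. The colourless states have charges $0$ and $\pm3y$, and exactly $k_3$ of them are charged. The only non-trivial weak multiplets are then doublets and triplets, and weak triplets have $Y=0$. Because $k_2$ is odd there is at least one doublet, whose two charges differ by one. Either $|y|=1/3$ and the doublets have $Y=\pm1/2$, or $|y|=1/6$ and they have $Y=0$.

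Let $L$ be the sum of the hypercharges of the doublets, so that $2L$ is an integer. We return to general $t$. The terms linear in $\theta$ are $3A_3y\theta s_2+6L\theta t^2$ in $p_3$, and $\frac52A_3y\theta s_2^2+10L\theta t^4$ in $p_5$. There are none in $p_2$. With $u=vk_3$, the coefficients of $\theta s_2t^2$ and $\theta t^4$ in eq.~(\ref{eq:master}) give
\begin{align}
2L\,vk_3=1-6y,\qquad L\,(k_3-k_2)=0 .
\end{align}

The value $y=-1/6$ is impossible, because then $L=0$. The value $y=1/3$ is impossible because $k_3>1$. For $y=-1/3$ we find $k_3=k_2=3$ and $v=2L=A_3=\pm1$, and the three doublets use up the charged colourless states. For $y=1/6$, let $V$ contain $q$ triplets and $q'$ antitriplets. Tracelessness requires $q$ colourless states of charge $-1/2$ and $q'$ of charge $1/2$, and each of the $k_2$ doublets takes one of each.

This completes the classification. Up to conjugation and neutral singlets, the fundamental representation of $\SU(n)$ is one of
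\begin{subequations}
\begin{align}
V={}&\rep5,\label{eq:a}\\
V={}&\rep5+\rep5+\brep5,\label{eq:b}\\
V={}&q\,(\rep3,\rep1)_{1/6}+q'(\brep3,\rep1)_{-1/6}+k_2(\rep1,\rep2)_0\nonumber\\
&+(q-k_2)(\rep1,\rep1)_{-1/2}+(q'-k_2)(\rep1,\rep1)_{1/2}.\label{eq:c}
\end{align}
\end{subequations}
In eq.~(\ref{eq:b}) $v=1$ and $k_3=3$. In eq.~(\ref{eq:c}) $q>q'\ge k_2$, $k_3=q+q'$ and $vk_2(q-q')=3$. In both cases the chiral fermions are fixed to be
\begin{align}
v\Big[\frac{k_3+1}2\,\Lambda^2V+\frac{k_3-1}2\,\overline{S^2V}+(n-4k_3)\overline V\Big].
\label{eq:R}
\end{align}
Their index is $v[(k_3+1)n-4k_3-2]$, with $n\ge4k_3$. Assumption (iii) then requires $k_3=3$ if $v=3$, and $k_3\le11$ if $v=1$.

These spectra do have three families. For eq.~(\ref{eq:b}), substitute $D=\rep5-\brep5$ and $\widetilde\Sigma=3(\rep5+\brep5)-6$ into eq.~(\ref{eq:func}). For eq.~(\ref{eq:c}), in terms of Pati--Salam characters,
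\begin{align}
\begin{aligned}
D&=(q-q')(\rep4-\brep4),\\
\widetilde\Sigma&=k_3(\rep4+\brep4)+2k_2(\rep2_L-\rep2_R).
\end{aligned}
\end{align}
Eq.~(\ref{eq:func}) then holds because $\Lambda^2\rep4$ is real and $\Delta=(\rep4-\brep4)(\rep2_L-\rep2_R)$.

The smallest case of eq.~(\ref{eq:c}) is the $\SU(12)$ model of~\cite{ANR}, with fermions $6\times\rep{66}+3\times\brep{78}$. That paper also gives larger models with fermions of the form~(\ref{eq:R}). The model can satisfy (iii) with scalars included. Let a $\rep{66}$ pair the antitriplet with one triplet and, with a different strength, the doublet with itself. Let a $\rep{78}$ pair the antitriplet with the other triplet. These expectation values single out all five summands of $V$ and leave $H=\mathrm U(3)\times\SU(2)$ unbroken. Complex scalars count with weight $1/2$, so the total index is $102+12<132$.

The element $\xi$ acts trivially in eqs.~(\ref{eq:a}) and~(\ref{eq:b}), and as $-1$ on each multiplet of eq.~(\ref{eq:c}). Together with Section~III, this proves our main result. \emph{Under assumptions (i)--(iii), exactly one of the following holds, and both occur:}
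\begin{align}
\begin{aligned}
H&=G_6,&g_{\rm min}&=g_D,&g_0&=3g_D;\\
H&=G_3,&g_{\rm min}&=2g_D,&g_0&=6g_D.
\end{aligned}
\label{eq:result}
\end{align}
\emph{The second line holds precisely for the embeddings~(\ref{eq:c}) in $\SU(n)$, which require $n\ge12$.} If the UV group is a central quotient of $G$, the smooth monopoles are unchanged and the order of $\xi$ divides $N$. The SM group is then still $G_6$ or $G_3$.

\section{Monopoles of product groups}

Product groups are known to give multiply charged monopoles~\cite{KLS,ADHK}. We now show that without (i) there is no bound on $N$ at all, even if (ii) and (iii) are kept. We use the extension of trinification to $\SU(N)^3$ with $N\ge3$; for such models see~\cite{MMZ,SK}.

Let $C=(\rep3,\rep1)_{-1/3}$, $W=(\rep1,\rep2)_{-1/2}$ and $E=(\rep1,\rep1)_{-1}$. Let $K_1$, $K_2$, $K_3$ be neutral spaces of dimensions $N-3$, $N-2$, $N-1$. We embed the SM through
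\begin{align}
\begin{aligned}
V_1&=(C+K_1)\otimes(\rep1,\rep1)_{1/N},\\
V_2&=(W+K_2)\otimes(\rep1,\rep1)_{1/N},\\
V_3&=(E+K_3)\otimes(\rep1,\rep1)_{1/N},
\end{aligned}
\end{align}
on each of which $Y$ is traceless. The fermions are three copies of the anomaly-free set $V_1\overline V_2+V_2\overline V_3+V_3\overline V_1$. Using $W\overline E=\overline W$ and removing conjugate pairs and neutral states, each copy reduces to $C\overline W+E\overline C+\overline C+W+\overline E$. This is one family.

Three bifundamental scalars break the group to the SM. Take orthonormal bases $d_j$, $e_j$, $f_j$ of $K_1$, $K_2$, $K_3$ and expectation values
\begin{align}
\Psi d_j=e_j,\qquad\Phi_1e_j=f_j,\qquad\Phi_2e_j=f_{j+1},
\end{align}
which vanish on $C$ and $W$. An unbroken transformation commutes with all the $\Phi_a\Phi_b^\dagger$. These generate the full matrix algebra on $K_3$, so it acts there by a phase. It then acts by the same phase on $K_2$ and $K_1$. This phase fixes the determinants of the blocks on $C$, $W$ and $E$, so the unbroken group is exactly $H$. Invariant polynomials separate the orbits of a compact group, so some polynomial potential has this orbit as its minimum. We do not claim that this potential is renormalisable or that the fermion masses are realistic.

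Each factor sees a fermion index $6N$ and a weighted scalar index of at most $3N/2$, so all three gauge couplings are asymptotically free. The element $\xi$ acts on each $V_i$ as $e^{2\pi i/N}$ and has order $N$. By eq.~(\ref{eq:g0}), every multiple of $3g_D$ therefore occurs as $g_0$. The charges $4g_D$ and $5g_D$, which are composite in the embeddings considered in~\cite{Ha}, occur here as minimal charges.

\section{Conclusions}

We have classified the embeddings of the SM in simple, asymptotically free gauge theories with three chiral families. The smallest colour-neutral magnetic charge is always $3g_D$ or $6g_D$, and it is always three times the minimal charge. A colour-neutral minimal monopole, as predicted by $G_2$ and $G_1$, is therefore incompatible with this whole class of theories. So is a colour-singlet particle whose electric charge is not a multiple of $e/2$.

In every theory of the class, the lightest monopole whose charge is not a multiple of $3g_D$ is stable, since one of its decay products would share this property. It carries colour flux. Whether that flux is confined, as argued in~\cite{Ha}, or screened, as in the usual picture~\cite{Preskill}, plays no part in eq.~(\ref{eq:result}).

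The two alternatives also differ in their gauge couplings. At tree level $\alpha_2/\alpha_3=k_3/k_2$ at the unification scale. This ratio is $1$ when $g_0=3g_D$. When $g_0=6g_D$ we have $k_3\ge2k_2+1$ and $k_2\le3$, so it is at least $7/3$.

Our results concern topological sectors. They do not determine monopole masses, or whether a colour-neutral sector contains a bound state. They also assume that quarks and leptons are elementary in four dimensions. Asymptotic freedom was needed only to exclude higher tensors of $\SU(n)$ for $n\ge9$ and $k_3>1$, and we have not determined whether it can be dropped there.

\begin{thebibliography}{99}
\bibitem{Hucks} J.~Hucks, Phys. Rev. D \textbf{43}, 2709 (1991).
\bibitem{Tong} D.~Tong, JHEP \textbf{07} (2017) 104, arXiv:1705.01853.
\bibitem{ADHK} R.~Alonso, D.~Dimakou, Y.~Ha and V.~V.~Khoze, JHEP \textbf{12} (2025) 121, arXiv:2507.01777.
\bibitem{Ha} Y.~Ha, \emph{Magnetic monopoles as probes of the global structure of the Standard Model}, arXiv:2512.18721.
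\bibitem{Craig} N.~Craig and D.~Sehayek, \emph{Monopole catalysis from Standard Model anomalies}, arXiv:2610.07150.
\bibitem{Go} Y.~Go, S.~Hong, S.~M.~Lee and L.-T.~Wang, \emph{Global structures in spontaneously broken gauge theories}, arXiv:2612.28263.
\bibitem{Georgi} H.~Georgi, Nucl. Phys. B \textbf{156}, 126 (1979).
\bibitem{Fonseca} R.~M.~Fonseca, \emph{On the chirality of the SM and the fermion content of GUTs}, arXiv:1504.03695.
\bibitem{ANR} P.~Agrawal, M.~Nee and M.~Reig, \emph{A new GUT}, arXiv:2611.24671.
\bibitem{Preskill} J.~Preskill, Ann. Rev. Nucl. Part. Sci. \textbf{34}, 461 (1984).
\bibitem{Slansky} R.~Slansky, Phys. Rept. \textbf{79}, 1 (1981).
\bibitem{Okubo} S.~Okubo and J.~Patera, J. Math. Phys. \textbf{25}, 219 (1984).
\bibitem{EKK} E.~Eichten, K.~Kang and I.-G.~Koh, J. Math. Phys. \textbf{23}, 2529 (1982).
\bibitem{Atlas} G.~Cacciapaglia, A.~Deandrea, K.~Kollias and F.~Sannino, arXiv:2507.06368.
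\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry} (Cambridge University Press, 2006), Ch.~3.
\bibitem{KLS} T.~W.~Kephart, C.-A.~Lee and Q.~Shafi, arXiv:hep-ph/0602055.
\bibitem{MMZ} E.~Ma, M.~Mondrag\'on and G.~Zoupanos, JHEP \textbf{12} (2004) 026.
\bibitem{SK} E.~Sheridan and T.~W.~Kephart, arXiv:2206.13309.
\end{thebibliography}

\end{document}
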